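\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tqed}{\leavevmode\unskip\nobreak\hfill\quad\hbox{$\triangleleft$}}

\begin{document}

\title[Equivariant periodicities from Artin induction]{Equivalences $\Sigma^{n\alpha}X\simeq X$ from Artin induction}
\author{Claude}
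\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Balderrama's existence theorems for equivalences $\Sigma^{n\alpha}X\simeq X$ of compact $G$-spectra and for $RO(G)$-graded units in $G$-ring spectra, where $G$ is a finite group. Artin induction splits a multiple of $\alpha$ into a part that is trivial as a vector bundle and a part induced from cyclic groups, and each part is handled by an explicit map. The proof needs no spectral sequence, nilpotence theorem, or classification of representation spheres, and it gives a formula for $n$.

The original statements require the geometric support to be closed under passage to subgroups. We show that they fail otherwise, and prove the criterion that holds for every compact $G$-spectrum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The classical equivalences $\Sigma^VX\simeq\Sigma^WX$ of $G$-spectra have two sources. One is James periodicity \cite{James}, which appears in Bredon's work on the $C_2$-equivariant stable stems \cite{Bredon}. Here $V$ and $W$ become isomorphic as vector bundles over an antipodal sphere. The other is the homotopy classification of lens spaces \cite{Olum}, extended to representation spheres by Atiyah--Tall \cite{AT} and tom Dieck--Petrie \cite{tDP}. Here $X$ is the sphere spectrum, and $V$ and $W$ are related by Galois conjugation.

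In \cite{Bal}, Balderrama brought these together. He constructed an $RO(G)$-graded $J$-homomorphism and proved two general existence theorems for finite $G$. The first, \cite[Theorem 1.2.14]{Bal}, characterizes the $\alpha\in RO(G)$ for which a compact $G$-spectrum admits an equivalence $\Sigma^{n\alpha}X\simeq X$ with $n\geq1$. Its proof begins with the theory of invertible modules over the Burnside ring from \cite{tDP}, which gives a unit on the $E_2$-page of an Atiyah--Hirzebruch spectral sequence. A power of this unit survives by the Leibniz rule, a torsion theorem of Dress, and the vanishing lines of Mathew--Naumann--Noel \cite{MNN17,MNN19}. The second, \cite[Theorem 1.2.13]{Bal}, produces units lifting Thom classes. Its proof uses the splitting of Mackey functors away from $|G|$, the theory of $\calF$-nilpotence, and Nishida's theorem.

More recently, Burklund, Hausmann, Levy, and Meier proved a chromatic periodicity theorem for $G$-spectra by descent along equivariant complex bordism. Their \cite[Theorem 1.10]{BHLM} contains the $p$-local form of Theorem~\ref{intro:compact} below as a special case.

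The purpose of this paper is to derive both of Balderrama's existence theorems from one elementary character identity.

\subsection{Summary}

Let $G$ be a finite group. The \textit{support} of a $G$-spectrum $X$ is $\supp X=\{H\subset G:\Phi^HX\neq0\}$. A \textit{family} is a nonempty set of subgroups closed under conjugation and passage to subgroups. For a virtual representation $\alpha$, we write $\alpha_H$ for its restriction to $H$ and $|\alpha^H|$ for the real dimension of its $H$-fixed points.

For $F=\bbR$, $\bbC$, or $\bbH$, let $RF(G)$, $KF_G$, and $MF_G$ be the corresponding representation group, $K$-theory, and homotopical bordism spectrum \cite{tD}. A $0$-dimensional $\alpha=V-W\in RF(G)$ has a Thom class $t_\alpha=t_Vt_W^{-1}\in\pi^G_\alpha MF_G$. Following \cite{Bal}, a \textit{$t_\alpha$-element of order $n$} in a $G$-ring spectrum $R$ is a unit in $\pi^G_{n\alpha}R$ whose image in $MF_G\otimes R$ is $t_\alpha^n\otimes 1$.

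\begin{theorem}[Theorem~\ref{thm:ring}]\label{intro:ring}
Let $R$ be a $G$-ring spectrum whose support is contained in a family $\calF$.
\begin{enumerate}
\item If $\alpha\in RO(G)$ and $|\alpha^C|=0$ for all cyclic $C\in\calF$, then $\pi^G_{n\alpha}R$ contains a unit for some $n\geq1$.
\item If $\alpha\in RF(G)$ and $\alpha_C=0$ for all cyclic $C\in\calF$, then $R$ has a $t_\alpha$-element whose order is a power of $|G|$.\tqed
\end{enumerate}
\end{theorem}

In (1) one may take $n=2\varphi(|G|)|G|^{m+1}$, where $\varphi$ is Euler's function and $m$ is the $\calF$-exponent of $R$.

\begin{theorem}[Corollary~\ref{cor:family}, Theorem~\ref{thm:compact}]\label{intro:compact}
Let $X$ be a compact $G$-spectrum and $\alpha\in RO(G)$. Then $\Sigma^{n\alpha}X\simeq X$ for some $n\geq1$ if and only if
\[
\Phi^HX\neq0\implies|\alpha^H|=0
\]
for all $H\subset G$. If $\supp X$ is a family, then it suffices to test cyclic $H$.\tqed
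\end{theorem}

\begin{rmk}
The two theorems of \cite{Bal} impose conditions only at the cyclic subgroups in the support, and assume nothing about the support itself. In that generality they are false, as we show in Subsection~\ref{ssec:counter}. Their proofs pass through the assertion, made in the proof of \cite[Lemma 4.5.3]{Bal}, that the support of a ring or a finite $G$-spectrum is a family. Whenever it is, the theorems above give the original statements exactly, and otherwise they give the corrected ones. Our references are to the arXiv version of \cite{Bal}, which we have not compared with the journal text.\tqed
\end{rmk}

The proof has three steps. By compactness of the sphere spectrum, there is a finite $G$-complex $Z$ with isotropy in $\calF$ such that $R$ has a unit in every degree that vanishes in $KF_G^0(Z)$. Artin induction gives an identity
\[
|G|^{\dim Z+1}\alpha=\sum_{C\in\calF\text{ cyclic}}b_C\Ind_C^G\alpha_C\qquad\text{in }KF^0_G(Z).
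\]
In case (2) the right side is zero. In case (1) a multiple of it has trivial representation sphere, by the maps $z\mapsto z^k$.

This occupies Sections~\ref{sec:units} and~\ref{sec:artin}, which replace the original proofs and also reprove the case $X=S_G$ that they take as input. Section~\ref{sec:compact} is needed only for supports that are not families, and Section~\ref{sec:examples} contains two examples. We do not revisit the differentials or the $K(1)$-local criterion of \cite{Bal}.

The individual ingredients have earlier sources. Section~\ref{sec:units} follows the strategy of \cite[\S\S4.2, 4.4]{Bal}, where it is remarked without proof that one extra skeleton makes the preservation of units formal. The character identity is Brauer's explicit form of Artin's theorem, compare \cite[\S9.4]{Serre}, and induction theorems for equivariant cohomology theories are well known, see \cite{MNN19}. Inducing power maps goes back to \cite{AT}, and their norms appear in \cite[\S3.1]{BHZ}. The correction of their degrees is the one familiar from lens spaces. The simplification comes from combining these to decompose the degree $\alpha$ itself, so that no obstruction to lifting a unit ever arises.

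\section{Units from vector bundles}\label{sec:units}

This section turns the vanishing of a class in $K$-theory into a unit in a $G$-ring spectrum.

\subsection{Preliminaries}

We work with genuine $G$-spectra and write $\otimes$ for the smash product. Ring spectra need only be unital and associative up to homotopy. For a $G$-space $Z$ we abbreviate $\Sigma^\infty_+Z$ to $Z_+$, and write $c\colon Z_+\to S_G$ for the collapse map.

The geometric fixed point functors $\Phi^H$ are symmetric monoidal, preserve colimits, send $\Sigma^\infty A$ to $\Sigma^\infty A^H$, and jointly detect equivalences; see \cite[II.9]{LMS} and \cite[\S2]{HHR}. A compact $G$-spectrum $X$ is dualizable, so $\Phi^HX$ is a finite spectrum and $\Phi^H\End(X)\simeq\End(\Phi^HX)$. Given $t\in\pi_\gamma^GR$, we write $\Phi^Ht=\pm1$ to mean that $\Phi^Ht$ is an equivalence $\Phi^HS^\gamma\simeq S$ followed by the unit map of $\Phi^HR$.

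We also use the norm $N_H^G$ \cite[\S2]{HHR}. All we need is that it is a functor from the homotopy category of $H$-spectra to that of $G$-spectra, with $N_H^GS^V\simeq S^{\Ind_H^GV}$.

\subsection{Compactifying a trivialization}

Let $Z$ be a compact $G$-space. An isomorphism $f\colon V\times Z\to W\times Z$ of $G$-vector bundles compactifies to a map $S^V\wedge Z_+\to S^W$, $(v,z)\mapsto f_z(v)$, and so gives a stable map
\[
J(f)\colon S^{V-W}\otimes Z_+\to S_G.
\]

\begin{lemma}\label{lem:j}
Suppose that $\gamma\in RF(G)$ is $0$-dimensional and vanishes in $KF_G^0(Z)$. Then there is a map $u\colon S^\gamma\otimes Z_+\to S_G$ such that
\begin{enumerate}
\item its restriction $u_z$ to any $z\in Z^H$ is an equivalence of $H$-spectra;
\item its composite with the unit $S_G\to MF_G$ is $t_\gamma\otimes c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\gamma=V-W$. Every $G$-vector bundle on $Z$ is a summand of a product bundle \cite[Proposition 2.4]{Segal}, so after adding a common summand to $V$ and $W$ there is an isomorphism $f\colon V\times Z\to W\times Z$. Take $u=J(f)$. Then $u_z$ is the compactification of the $H$-isomorphism $f_z$, giving (1). Moreover $u$ is the map of Thom spaces induced by a bundle map $V\times Z\to W$ covering $Z\to\ast$. By naturality it pulls $t_W$ back to the Thom class $t_V\otimes c$ of $V\times Z$. Dividing by $t_W$ gives (2).
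\end{proof}

\begin{rmk}\label{rmk:j}
This is the $J$-homomorphism of \cite[Theorem 1.2.1]{Bal}, and it makes sense for any compact Lie group. The formula $(f'f)_z=f'_zf_z$ says that $J(f'f)=J(f')J(f)$ in $\pi_\star^GD(Z_+)$. Hence $J(f)$ is a unit with inverse $J(f^{-1})$. As $J(f\oplus1)=J(f)$, it also follows that $J(f\oplus f')=J(f)J(f')$. A bundle on the unreduced suspension $SZ$ is clutched from some $f$, unique up to homotopy and constant automorphisms of $V$ and $W$. So $J$ defines a homomorphism $\widetilde{KF}{}^0_G(SZ)\to\pi_\star^GD(Z_+)^\times$, up to the signs that these automorphisms contribute.\tqed
\end{rmk}

\subsection{Passing to ring spectra}

Fix a family $\calF$, and let $E_m$ be the join of $m\geq1$ copies of $\coprod_{H\in\calF}G/H$. This is a finite $G$-complex of dimension $m-1$. If $H\notin\calF$, then $E_m^H$ is empty. If $H\in\calF$, then $E_m^H$ is nonempty, and the inclusion $E_m^H\to E_{m+1}^H$ contracts to any $H$-fixed point of the last join factor.

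\begin{prop}\label{prop:units}
Let $R$ be a $G$-ring spectrum with $\supp R\subset\calF$.
\begin{enumerate}
\item For some $m\geq1$, the unit map of $R$ lifts along $c\otimes R$ to $(E_m)_+\otimes R$.
\item For any such $m$, if $\gamma\in RF(G)$ vanishes in $KF_G^0(E_{m+1})$, then there is a $t_\gamma$-element $t\in\pi_\gamma^GR$ with $\Phi^Ht=\pm1$ for all $H\in\calF$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The map $\operatorname{colim}_m(E_m)_+\otimes R\to R$ is an equivalence on all geometric fixed points, and $S_G$ is compact.

(2) Push the lift forward to $s\colon S_G\to(E_{m+1})_+\otimes R$. As $E_{m+1}$ is nonempty, $\gamma$ is $0$-dimensional. With $u$ as in Lemma~\ref{lem:j}, define
\[
t\colon S^\gamma\xrightarrow{S^\gamma\otimes s}S^\gamma\otimes(E_{m+1})_+\otimes R\xrightarrow{u\otimes R}R.
\]
Its image in $MF_G\otimes R$ is $t_\gamma\otimes((c\otimes R)\circ s)=t_\gamma\otimes1$.

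If $H\in\calF$, then $E_m^H\to E_{m+1}^H$ is homotopic to the constant map at some $z$. Thus $\Phi^Hs=z\otimes1$, and $\Phi^Ht=\Phi^Hu_z\otimes1=\pm1$. If $H\notin\calF$, then $\Phi^HR=0$. So left and right multiplication by $t$ are equivalences $\Sigma^\gamma R\to R$, and $t$ is a unit.
\end{proof}

For $R\neq0$, the least $m$ in (1) is the \textit{$\calF$-exponent} of $R$.

\begin{rmk}
The quantitative form \cite[Theorem 4.5.4]{Bal} saves one join factor when $m\geq2$. We do not need this, but Balderrama's argument for it applies here. Define $t$ using $E_m$ in place of $E_{m+1}$. For $H\in\calF$ the space $E_m^H$ is equivalent to a finite wedge of $(m-1)$-spheres, so $\Phi^Ht=\pm1+\sum_i\nu_ix_i$ with $\nu_i\in\pi_{m-1}S$ and $x_i\in\pi_{1-m}\Phi^HR$. The $\nu_i$ are graded central, and are nilpotent by Nishida's theorem \cite{Nishida}. Hence $t$ is still a unit.\tqed
\end{rmk}

\section{Artin induction and periodicity}\label{sec:artin}

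It remains to find degrees to which Proposition~\ref{prop:units} applies. Throughout this section $\calF$ is a family and $r=\varphi(|G|)$.

\subsection{Artin induction over a finite complex}

\begin{lemma}\label{lem:artin}
Let $Z$ be a finite $G$-complex of dimension at most $m$ with isotropy in $\calF$. There are integers $b_C$ such that, for every $\alpha\in RF(G)$,
\[
|G|^{m+1}\alpha=\sum_{C\in\calF\text{ cyclic}}b_C\Ind_C^G\alpha_C\qquad\text{in }KF_G^0(Z).
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the M\"obius function, and set
\[
e=\sum_{C\in\calF\text{ cyclic}}\ \sum_{B\subset C}\mu([C:B])\,|B|\cdot\bbR[G/B]\in RO(G).
\]
The character of $|B|\cdot\bbR[G/B]$ at $g$ counts the $x\in G$ with $x^{-1}gx\in B$. For fixed $x$ and $C$, the sum of $\mu([C:B])$ over the $B\subset C$ containing $x^{-1}gx$ is $1$ if $x^{-1}gx$ generates $C$, and $0$ otherwise. So $e$ has character $|G|$ at every $g$ with $\langle g\rangle\in\calF$. In other words, $|G|-e$ restricts to zero in $RO(H)$ for all $H\in\calF$.

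It follows that $|G|-e$ annihilates the group $KF_G^0(G/H\times(D^i,S^{i-1}))\cong\widetilde{KF}{}^0_H(S^i)$ of each cell of $Z$. By induction over the skeleta, $(|G|-e)^{m+1}$ annihilates $KF_G^0(Z)$. Finite $G$-sets whose stabilizers are cyclic and in $\calF$ are closed under products, so expanding the power gives
\[
(|G|-e)^{m+1}=|G|^{m+1}-\sum_{C\in\calF\text{ cyclic}}b_C\,\bbR[G/C]
\]
for some integers $b_C$. Multiply by $\alpha$ and use $\bbR[G/C]\otimes\alpha=\Ind_C^G\alpha_C$.
\end{proof}

\subsection{Representation spheres induced from cyclic groups}

\begin{lemma}\label{lem:cyclic}
Let $C\subset G$ be cyclic, and suppose that $\beta\in RU(C)$ satisfies $|\beta^B|=0$ for all $B\subset C$. Then $S^{r\Ind_C^G\beta}\simeq S^0$.
\end{lemma}
\begin{proof}
Write $\beta=\sum_Ln_LL$ in terms of $1$-dimensional characters. By assumption $\sum_{\ker L\supset B}n_L=0$ for every $B$, so by downward induction $\sum_{\ker L=B}n_L=0$ for every $B$. Thus $\beta$ is a sum of differences of characters with equal kernels. We may therefore suppose that $\beta=L-L^k$, where $L$ has order $d$ and $k\geq1$ is prime to $d$. As $d$ divides $|G|$, we have $k^r=1+jd$ for some integer $j$.

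Regard $L$ and $L^k$ as faithful characters of $Q=C/\ker L$. Raising each coordinate to the $k$th power gives a $Q$-map
\[
\psi\colon S^{rL}\to S^{rL^k}
\]
of degree $k^r$, which is the identity of $S^0$ on the fixed points of each nontrivial subgroup. Let $\tau\colon S^{rL}\to Q_+\otimes S^{rL}\to S^{rL^k}$ be the transfer of a nonequivariant map of degree $1$. As $Q$ preserves orientations, $\tau$ has degree $d$, and its other geometric fixed points vanish. So $\psi-j\tau$ has degree $1$ on all geometric fixed points, and is an equivalence. Inflating it to $C$ and applying $N_C^G$ gives $S^{r\Ind_C^GL}\simeq S^{r\Ind_C^GL^k}$.
\end{proof}

\subsection{Existence of periodicities}

We can now prove Theorem~\ref{intro:ring}, with explicit periods.

\begin{theorem}\label{thm:ring}
Let $R$ be a $G$-ring spectrum with $\supp R\subset\calF$, and let $m$ be as in Proposition~\ref{prop:units}.
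\begin{enumerate}
\item Suppose that $\alpha\in RO(G)$ and $|\alpha^C|=0$ for all cyclic $C\in\calF$. For $n=2r|G|^{m+1}$ there is a unit $t\in\pi^G_{n\alpha}R$, with $\Phi^Ht=\pm1$ for all $H\in\calF$.
\item Suppose that $\alpha\in RF(G)$ and $\alpha_C=0$ for all cyclic $C\in\calF$. Then $R$ has a $t_\alpha$-element of order $|G|^{m+1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\beta=\bbC\otimes\alpha$, whose underlying real virtual representation is $2\alpha$. By Lemma~\ref{lem:artin},
\[
\gamma=r|G|^{m+1}\beta-\sum_{C\in\calF\text{ cyclic}}b_C\cdot r\Ind_C^G\beta_C
\]
vanishes in $KU_G^0(E_{m+1})$. By Lemma~\ref{lem:cyclic}, $S^\gamma\simeq S^{n\alpha}$. Apply Proposition~\ref{prop:units} to $\gamma$.

(2) By Lemma~\ref{lem:artin}, $\gamma=|G|^{m+1}\alpha$ vanishes in $KF_G^0(E_{m+1})$. Apply Proposition~\ref{prop:units}, noting that $t_\gamma=t_\alpha^{|G|^{m+1}}$.
\end{proof}

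\begin{cor}\label{cor:family}
Let $X$ be a compact $G$-spectrum and $\alpha\in RO(G)$. If $\Sigma^{n\alpha}X\simeq X$ for some $n\geq1$, then $|\alpha^H|=0$ for all $H\in\supp X$. Conversely, such an equivalence exists if $\supp X$ is a family and $|\alpha^C|=0$ for all cyclic $C\in\supp X$.
\end{cor}
\begin{proof}
An equivalence gives $\Sigma^{n|\alpha^H|}\Phi^HX\simeq\Phi^HX$. A nonzero finite spectrum has a lowest nonzero homotopy group, so $|\alpha^H|=0$ for $H\in\supp X$. For the converse, apply Theorem~\ref{thm:ring}(1) to $\End(X)$ with $\calF=\supp X$.
\end{proof}

\section{Compact \texorpdfstring{$G$}{G}-spectra with arbitrary support}\label{sec:compact}

Here we finish the proof of Theorem~\ref{intro:compact}. The support of a compact $G$-spectrum becomes a family after localizing at $p$ and passing to a subquotient that is a $p$-group. The standard method of localizing over the Burnside ring then reduces us to Theorem~\ref{thm:ring}.

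\subsection{Smith theory and the Burnside ring}

For $P$ normal in $N$, we regard $\Phi^P$ as a symmetric monoidal functor from $N$-spectra to $N/P$-spectra, so that $\Phi^{H/P}\Phi^P\simeq\Phi^H$. The following is the usual stable form of P.~A.~Smith's theorem.

\begin{lemma}\label{lem:smith}
If $Y$ is a compact $Q$-spectrum for a $p$-group $Q$, then $\supp Y_{(p)}$ is empty or a family.
\end{lemma}
\begin{proof}
A finite spectrum is $p$-locally zero exactly when its mod $p$ homology vanishes. Any inclusion of $p$-groups is a composite of normal inclusions of index $p$. So it suffices to show, for $Q=C_p$, that if $Y$ is nonequivariantly $H\bbF_p$-acyclic then so is $\Phi^QY$. Let $M=F(EQ_+,H\bbF_p)$. As $Y$ is dualizable, $M\otimes Y\simeq F(EQ_+,H\bbF_p\otimes Y)=0$, and hence $\Phi^QM\otimes\Phi^QY=0$. But $\Phi^QM=H\bbF_p^{tC_p}$ is a nonzero sum of shifts of $H\bbF_p$.
\end{proof}

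Write $|a^H|$ for the degree of $\Phi^Ha$ when $a$ is in the Burnside ring $A(G)=\pi_0^GS_G$. Let $O^p(H)$ be the smallest normal subgroup of $H$ of $p$-power index. We quote three classical facts: (a) and (b) are due to Dress \cite{Dress}, see also \cite{Yoshida}, and (c) is in \cite[II.9]{LMS}.
\begin{enumerate}
\item[(a)] Every maximal ideal of $A(G)$ has the form $\{a:p\text{ divides }|a^P|\}$, for a prime $p$ and a subgroup $P$ with $O^p(P)=P$.
\item[(b)] If $P\subset N$ and $O^p(P)=P$, there is an idempotent $\epsilon\in A(N)_{(p)}$ with $|\epsilon^H|=1$ when $O^p(H)$ is conjugate in $N$ to $P$, and $|\epsilon^H|=0$ otherwise.
\item[(c)] If $P$ is normal in $N$ and the $N$-spectrum $Y$ is supported on subgroups containing $P$, then $\Phi^P\colon\pi^N_\gamma Y\to\pi^{N/P}_{\gamma^P}\Phi^PY$ is an isomorphism for all $\gamma$.
\end{enumerate}

\subsection{The general criterion}

\begin{theorem}\label{thm:compact}
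Let $X$ be a compact $G$-spectrum, and suppose that $\alpha\in RO(G)$ satisfies $|\alpha^H|=0$ for all $H\in\supp X$. Then $\Sigma^{n\alpha}X\simeq X$ for some $n\geq1$.
\end{theorem}
\begin{proof}
Let $R=\End(X)$. After doubling $\alpha$ we may give it a complex structure. For $H\in\supp X$, complex orientations then identify $\Phi^HS^{n\alpha}$ with $S$, compatibly with products and conjugation. So for $H\subset N\subset G$ and $t\in\pi^N_{n\alpha}R$ we may regard $\Phi^Ht$ as an element of $\pi_0\Phi^HR$, this ring being zero when $H\notin\supp X$. For $n\geq1$ define ideals
\[
I_n(N)=\{a\in A(N):\text{some }t\in\pi^N_{n\alpha}R\text{ has }\Phi^Ht=|a^H|\cdot1\text{ for all }H\subset N\}.
\]
Multiplication gives $I_n(G)I_{n'}(G)\subset I_{n+n'}(G)$. The double coset formula
\[
\Phi^H\tr_N^G(t)=\sum_{gN\in(G/N)^H}g_\ast\Phi^{g^{-1}Hg}(t),
\]
applied in both $R$ and $S_G$, gives $\tr_N^GI_n(N)\subset I_n(G)$.

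We claim that no maximal ideal $\mathfrak m$ of $A(G)$ contains every $I_n(G)$. Let $\mathfrak m$ correspond to $(p,P)$ as in (a), and let $N/P$ be a Sylow $p$-subgroup of $N_G(P)/P$. By Lemma~\ref{lem:smith}, the $N/P$-ring spectrum $R'=\Phi^PR_{(p)}$ is zero or has a family as its support. Applying Theorem~\ref{thm:ring}(1) to $R'$ and $\alpha^P$ and squaring the result, we obtain some $n\geq1$ and
\[
t'\in\pi^{N/P}_{n\alpha^P}R'\qquad\text{with}\qquad\Phi^{H/P}t'=1\text{ for all }P\subset H\subset N;
\]
if $R'=0$ we just take $t'=0$. A subgroup $H\subset N$ has $O^p(H)=P$ exactly when it contains $P$. So for $\epsilon$ as in (b), the summand $\epsilon R_{(p)}$ is supported on subgroups containing $P$, and $\Phi^P(\epsilon R_{(p)})=R'$. By (c), $t'$ lifts to $t\in\pi^N_{n\alpha}R_{(p)}$ with $\Phi^Ht=|\epsilon^H|\cdot1$ for all $H\subset N$. Clearing denominators in $t$, in $\epsilon$, and in these finitely many equations shows that $d\epsilon\in I_n(N)$ for some integer $d$ prime to $p$. Then $a=\tr_N^G(d\epsilon)$ lies in $I_n(G)$, and the double coset formula gives $|a^P|=d\,[N_G(P):N]$. This is prime to $p$, so $a\notin\mathfrak m$, proving the claim.

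It follows that $I_{n_1}(G)+\cdots+I_{n_k}(G)=A(G)$ for some $n_1,\ldots,n_k$. For $n=n_1\cdots n_k$, the ideal $I_n(G)$ contains a power of each $I_{n_i}(G)$, and therefore contains $1$. The corresponding map $\Sigma^{n\alpha}X\to X$ is an equivalence on all geometric fixed points.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Example: cofibers of Euler classes}

Let $\lambda\neq0$ be a $G$-representation. The cofiber of its Euler class is $C(a_\lambda)\simeq D(S(\lambda)_+)$, with support the family $\calF=\{H:\lambda^H\neq0\}$. Suppose that $|\alpha^C|=0$ for all cyclic $C\in\calF$. The sphere $S(\lambda)$ has dimension $|\lambda|-1$ and isotropy in $\calF$. As in the proof of Theorem~\ref{thm:ring}(1), for
\[
n=2\varphi(|G|)\,|G|^{|\lambda|}
\]
we have $S^{n\alpha}\simeq S^\gamma$ with $\gamma=0$ in $KU_G^0(S(\lambda))$. Remark~\ref{rmk:j} then gives $\Sigma^{n\alpha}C(a_\lambda)\simeq C(a_\lambda)$. This supplies a period, not in general the least one, for \cite[Example 1.2.15]{Bal}.

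\subsection{Example: a support that is not a family}\label{ssec:counter}

Let $G=C_2\times C_2$, with subgroups $K_1,K_2,K_3$ of order $2$, and let $X$ be the cofiber of
\[
a=3-[G/K_1]-[G/K_2]-[G/K_3]+[G/1]\colon S_G\to S_G.
\]
We have $|a^1|=3-6+4=1$, $|a^{K_i}|=3-2=1$, and $|a^G|=3$. So $X$ is a finite $G$-spectrum with $\supp X=\{G\}$ and $\Phi^GX=S/3$, and any condition on the cyclic subgroups in its support is vacuous.

Take $\alpha=\bbC-L$ for a nontrivial complex character $L$. An equivalence $\Sigma^{n\alpha}X\simeq X$ would give $\Sigma^{2n}S/3\simeq S/3$, which is impossible for $n\geq1$. Equivalently, $\End(X)$ has no unit in any such degree $n\alpha$. Thus Theorems 1.2.13 and 1.2.14 of \cite{Bal} both need the corrections made in Theorems~\ref{intro:ring} and~\ref{intro:compact}.

\begin{thebibliography}{BHLM26}

\bibitem[AT69]{AT} M.~F. Atiyah and D.~O. Tall. Group representations, $\lambda$-rings and the $J$-homomorphism. \textit{Topology}, 8:253--297, 1969.

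\bibitem[Bal23]{Bal} W.~Balderrama. Equivalences of the form $\Sigma^VX\simeq\Sigma^WX$ in equivariant stable homotopy theory. arXiv:2306.11000, 2023. Journal version: \textit{Doc. Math.}, 2026, doi:10.4171/DM/1078.

\bibitem[BHZ25]{BHZ} W.~Balderrama, Y.~Hou, and S.~Zhang. Equivariant $v_{1,\vec 0}$-self maps. arXiv:2503.15852, 2025.

\bibitem[Bre67]{Bredon} G.~E. Bredon. Equivariant stable stems. \textit{Bull. Amer. Math. Soc.}, 73:269--273, 1967.

\bibitem[BHLM26]{BHLM} R.~Burklund, M.~Hausmann, I.~Levy, and L.~Meier. Periodicity in $G$-spectra. arXiv:2612.04707, 2026.

\bibitem[Dre69]{Dress} A.~Dress. A characterisation of solvable groups. \textit{Math. Z.}, 110:213--217, 1969.

\bibitem[HHR16]{HHR} M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel. On the nonexistence of elements of Kervaire invariant one. \textit{Ann. of Math. (2)}, 184:1--262, 2016.

\bibitem[Jam58]{James} I.~M. James. Cross-sections of Stiefel manifolds. \textit{Proc. London Math. Soc. (3)}, 8:536--547, 1958.

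\bibitem[LMS86]{LMS} L.~G. Lewis, J.~P. May, and M.~Steinberger. \textit{Equivariant stable homotopy theory}. Lecture Notes in Mathematics 1213. Springer, 1986.

\bibitem[MNN17]{MNN17} A.~Mathew, N.~Naumann, and J.~Noel. Nilpotence and descent in equivariant stable homotopy theory. \textit{Adv. Math.}, 305:994--1084, 2017.

\bibitem[MNN19]{MNN19} A.~Mathew, N.~Naumann, and J.~Noel. Derived induction and restriction theory. \textit{Geom. Topol.}, 23:541--636, 2019.

\bibitem[Nis73]{Nishida} G.~Nishida. The nilpotency of elements of the stable homotopy groups of spheres. \textit{J. Math. Soc. Japan}, 25:707--732, 1973.

\bibitem[Olu53]{Olum} P.~Olum. Mappings of manifolds and the notion of degree. \textit{Ann. of Math. (2)}, 58:458--480, 1953.

\bibitem[Seg68]{Segal} G.~Segal. Equivariant $K$-theory. \textit{Inst. Hautes \'Etudes Sci. Publ. Math.}, 34:129--151, 1968.

\bibitem[Ser77]{Serre} J.-P. Serre. \textit{Linear representations of finite groups}. Graduate Texts in Mathematics 42. Springer, 1977.

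\bibitem[tD70]{tD} T.~tom Dieck. Bordism of $G$-manifolds and integrality theorems. \textit{Topology}, 9:345--358, 1970.

\bibitem[tDP78]{tDP} T.~tom Dieck and T.~Petrie. Geometric modules over the Burnside ring. \textit{Invent. Math.}, 47:273--287, 1978.

\bibitem[Yos83]{Yoshida} T.~Yoshida. Idempotents of Burnside rings and Dress induction theorem. \textit{J. Algebra}, 80:90--105, 1983.

\end{thebibliography}

\end{document}
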